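\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{mc}[theorem]{Main Claim}
\newtheorem{conclusion}[theorem]{Conclusion}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\cf}{\operatorname{cf}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\gt}{\mathfrak{t}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\rest}{{\restriction}}
\newcommand{\case}[1]{\smallskip\noindent\underline{Case #1}:}
\renewcommand{\thesubsection}{\arabic{section}(\Alph{subsection})}

\begin{document}

\title{Pre-cuts in reduced powers, via open sets}
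\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shelah proved that a regular reduced power of a dense linear order can have
a small asymmetric pre-cut and no small symmetric one, so that the theorem
behind $\mathfrak p=\gt$ does not extend from ultrafilters to filters. We
give a short elementary proof of his theorem, for all cofinalities. The
filter is generated by explicit open subsets of a product of discrete
spaces. No complete Boolean algebras, excellent filters or transfer theorems
are needed. We also settle the case of two equal cofinalities, where the
main clause of the theorem holds but the clause on trees has to be dropped.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\centerline{Annotated Content}
\medskip

\noindent\S0\quad Introduction, pg.~\pageref{s0}

\smallskip\noindent\S1\quad The filter, pg.~\pageref{s1}
\begin{quote}
[Coordinate $0$ of the product creates the pre-cuts we want. Each later
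coordinate fills one that we do not want.]
\end{quote}

\noindent\S2\quad The pre-cuts which survive, pg.~\pageref{s2}
\begin{quote}
[A witness that a wanted pre-cut has been filled can always be projected to
an earlier stage, and there is none at the first stage.]
\end{quote}

\noindent\S3\quad The counterexample, pg.~\pageref{s3}
\begin{quote}
[We deduce the theorem and its consequences, and show that the clause on
trees requires distinct cofinalities.]
\end{quote}

\section{Introduction}\label{s0}

\subsection{Background and Results}\

Let $D$ be a regular ultrafilter on $\lambda$. Malliaris and Shelah
\cite{MS16} showed that if an ultrapower by $D$ of an infinite linear order
has a pre-cut with both cofinalities $\le\lambda$, then it has a symmetric
such pre-cut. Is the same true for regular filters? Shelah
\cite[Theorem 4.11]{Sh21} answered this negatively, by the theorem which we
reprove here.

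\begin{theorem}\label{main}
Let $\theta_1,\theta_2\le\lambda$ be regular, with
$\theta_1+\theta_2>\aleph_0$. Some regular filter $D$ on $\lambda$ satisfies
the following.
\begin{enumerate}
\item[(a)] If $M$ is a dense linear order, or any infinite linear order,
then $M^\lambda/D$ has a $(\theta_1,\theta_2)$-pre-cut. It has no
$(\kappa_1,\kappa_2)$-pre-cut for regular $\kappa_1,\kappa_2\le\lambda$ with
$\{\theta_1,\theta_2\}\nsubseteq\{\kappa_1,\kappa_2\}$.
\item[(b)] If $\theta_1\ne\theta_2$, then
$\gt\big(({}^{\omega>}2,\triangleleft)^\lambda/D\big)\ge\lambda^+$.
\end{enumerate}
\end{theorem}

\begin{remark}
In \cite{Sh21} clause (b) is printed without the proviso
$\theta_1\ne\theta_2$. The proviso is necessary: for $\theta_1=\theta_2$ the
conclusion of (b) contradicts (a), by Observation \ref{sym}. Clause (a) does
hold for $\theta_1=\theta_2$. Here one has to pass limit stages of
cofinality $\theta_1$, which \cite[4.8]{Sh21} does not cover; see Case 4 in
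the proof of \ref{nosep}.
\end{remark}

The only earlier proof known to us is the one in \cite{Sh21}. It translates
pre-cuts into ``moral problems'' in a complete Boolean algebra. These are
solved along a chain of completed free extensions, where complete embeddings
and the $\lambda^+$-chain condition have to be maintained. The final algebra
is presented as the quotient of $\mathcal P(\lambda)$ by a regular excellent
filter. This uses the existence theorem of \cite{MS13}, which is a second
recursion of length $2^\lambda$. The transfer results of \cite[\S3]{Sh21}
then lead back to reduced powers, and (b) needs a further translation
between trees and linear orders.

We keep Shelah's plan: start with the wanted pre-cut, fill the others one at
a time, and show by counting and projecting that the first is never filled.
Three changes make the proof short.

First, the index set is a dense subset of a product space, and the filter is
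generated by open sets. So any set in the filter can be replaced by an open
one, and the projections are just coordinate projections. This removes the
Boolean algebras, the second recursion and the transfer.

Second, a pre-cut $\langle f_i\rangle_i$ is filled by the function
$x\mapsto f_{x(\xi)}(x)$, where $\xi$ is a fresh coordinate. This makes sense
in any partial order, so (b) needs no separate argument.

Third, at a successor stage of the preservation proof it suffices to move a
single set from one side of the pre-cut to the other. Successor and limit
stages then reduce to the same statement, $(*)$ in the proof of \ref{nosep}.

Spending one coordinate of an independent family on each task is Kunen's
method \cite{Ku72}, and pressing down at limit stages is familiar from
finite support iterations. We quote only the textbook results in Fact
\ref{facts}. The maximality results of \cite[\S\S1,2]{Sh21} are a separate
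matter, and are neither used nor reproved.

\subsection{Preliminaries}\

Regular cardinals are infinite, and dense orders have more than one point.

\begin{definition}
1) A $(\kappa_1,\kappa_2)$-\emph{pre-cut} of a partial order is a pair
$(C_1,C_2)$ of chains with $C_1\le C_2$, where $C_1$ has cofinality
$\kappa_1$ and $C_2$ has coinitiality $\kappa_2$, such that no element $c$
satisfies $C_1\le c\le C_2$.

2) $\gt(P)$ is the least infinite cardinal $\kappa$ such that some increasing
sequence of length $\kappa$ in the partial order $P$ has no upper bound.

3) A proper filter $D$ on $X$ is \emph{regular} if there are $A_i\in D$ for
$i<|X|$ such that each $x\in X$ lies in $A_i$ for only finitely many $i$.

4) For $f,g\colon X\to P$ let $f\le_Dg$ mean $\{x:f(x)\le g(x)\}\in D$, and
define $<_D$ likewise. The reduced power $P^X/D$ is ordered by $\le_D$.
\end{definition}

Nothing changes if one orders $P^X/D$ by ``$<_D$ or equal''. The pre-cuts we
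build are $<_D$-chains, and a $\le_D$-bound of a $<_D$-monotone sequence with
no last term is also a $<_D$-bound.

\begin{fact}\label{facts}
Let $\theta$ be regular and $\lambda$ infinite. (See \cite{Je03} for
(2)--(4).)

1) (Pigeonhole) If $\delta$ is a limit ordinal with $\cf(\delta)\ne\theta$,
then any function from a set of size $\theta$ into $\delta$ is bounded on a
subset of size $\theta$.

2) ($\Delta$-system lemma) If $\theta>\aleph_0$ and $u_s$ is finite for
$s<\theta$, then there are a set $r$ and $S\subseteq\theta$ of size $\theta$
such that $u_s\cap u_{s'}=r$ for all distinct $s,s'\in S$.

3) (Fodor) If $\theta>\aleph_0$, then any regressive function on the limit
ordinals below $\theta$ is constant on a set of size $\theta$.

4) (K\"onig) $\cf(2^\lambda)>\lambda$.
\end{fact}

\begin{notation}\label{space}
1) $\Omega$ is the set of functions $x\colon2^\lambda\to\lambda$, with the
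product topology, $\lambda$ being discrete.

2) For $\zeta\le2^\lambda$ and $U\subseteq\Omega$ let
\[
\pi_\zeta(U)=\{x\in\Omega:x\rest\zeta=y\rest\zeta\text{ for some }y\in U\}.
\]
Let $\cO_\zeta$ consist of the open sets $W$ which depend only on the
coordinates below $\zeta$, that is, $\pi_\zeta(W)=W$. This family increases
with $\zeta$ and is closed under unions and finite intersections. Clearly
$\pi_\zeta\circ\pi_\xi=\pi_\zeta$ for $\zeta\le\xi$, and
\begin{equation}\label{miss}
\text{if }W\in\cO_\zeta\text{ and }U\cap W=\emptyset,
\text{ then }\pi_\zeta(U)\cap W=\emptyset .
\end{equation}

3) $X$ is a dense subset of $\Omega$ of size $\lambda$. It will be our index
set.

[Why is there one? This is the Hewitt--Marczewski--Pondiczery theorem; see
also \cite{EK65}. List $\mathcal P(\lambda)$ without repetitions as
$\langle A_\xi:\xi<2^\lambda\rangle$. Take all the points
$\xi\mapsto g(A_\xi\cap u)$, where $u\subseteq\lambda$ is finite and
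$g\colon\mathcal P(u)\to\lambda$. They form a dense set because finitely many
distinct $A_\xi$ have distinct traces on some finite $u$.]

4) If $F$ is a filter on $\Omega$ and $Y\subseteq\Omega$, then $F+Y$ is the
filter generated by $F\cup\{Y\}$. Filters on $\Omega$ are not assumed to be
proper; ours will turn out to be.
\end{notation}

\section{The filter}\label{s1}

It costs nothing to preserve several pre-cuts at once. For Theorem
\ref{main} the set $\Theta$ below is a singleton.

\begin{convention}\label{conv}
1) $\Theta$ is a set of pairs $(\theta_1,\theta_2)$ of regular cardinals
$\le\lambda$ with $\theta_1>\aleph_0$.

2) A pair $(\kappa_1,\kappa_2)$ of regular cardinals $\le\lambda$ is
\emph{admissible} if $\{\theta_1,\theta_2\}\nsubseteq\{\kappa_1,\kappa_2\}$
for all $(\theta_1,\theta_2)\in\Theta$. For example, $(\aleph_0,\aleph_0)$ is
admissible.

3) $I(\kappa_1,\kappa_2)$ is the linear order $I_1+I_2$, where $I_1=\kappa_1$
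and $I_2$ is a disjoint reversed copy of $\kappa_2$.

4) $L$ is a linear order of size $\lambda$ which has a convex subset
isomorphic to $I(\theta_1,\theta_2)$ for each $(\theta_1,\theta_2)\in\Theta$.
An ordered sum of these orders and of $\lambda$ will do.
\end{convention}

Coordinate $0$ picks a finite subset of $L$ and orders it in an arbitrary
way.

\begin{definition}\label{first}
Fix a list, indexed by $\lambda$, of all linear orderings of finite subsets
of $L$. For $x\in\Omega$ let $\prec_x$ be the one with index $x(0)$. For
finite $u\subseteq L$ let
\[
N_u=\{x\in\Omega:\text{the domain of $\prec_x$ includes $u$, and $\prec_x$
agrees with $<_L$ on }u\}.
\]
These are nonempty members of $\cO_1$, and $N_{u\cup v}\subseteq N_u\cap N_v$.
So they form a base of a proper filter $F_1$ on $\Omega$.
\end{definition}

\begin{definition}\label{rec}
1) A \emph{task} consists of an admissible pair $(\kappa_1,\kappa_2)$ and a
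family $\langle\le_x:x\in X\rangle$ of reflexive transitive relations on the
set $I(\kappa_1,\kappa_2)$. There are at most $2^\lambda$ tasks. Assign a
task to each $\xi\in[1,2^\lambda)$, so that every task is assigned to
unboundedly many $\xi$.

2) Consider the task assigned to $\xi$, with
$I=I(\kappa_1,\kappa_2)=I_1+I_2$. For any $i,j\in I$ let $C^\xi_{i,j}$ be the
largest $W\in\cO_\xi$ such that $i\le_xj$ for all $x\in W\cap X$; it is the
union of all such $W$. By reflexivity and transitivity,
\begin{equation}\label{trans}
C^\xi_{i,i}=\Omega\quad\text{and}\quad
C^\xi_{i,j}\cap C^\xi_{j,k}\subseteq C^\xi_{i,k}
\qquad\text{for all }i,j,k\in I.
\end{equation}
For $i\in I_1$ and $j\in I_2$ let
\[
Y^\xi_{i,j}=\bigcup_{\gamma\in I_1}
\{x\in C^\xi_{i,\gamma}\cap C^\xi_{\gamma,j}:x(\xi)=\gamma\}\in\cO_{\xi+1}.
\]

3) Starting from $F_1$, define increasing filters $F_\xi$ on $\Omega$ for
$1\le\xi\le2^\lambda$, taking unions at limits. Call $\xi$ \emph{active} if
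$C^\xi_{i,j}\in F_\xi$ whenever $i\le_Ij$. If $\xi$ is active, $F_{\xi+1}$ is
generated by $F_\xi$ and all the sets $Y^\xi_{i,j}$. Otherwise
$F_{\xi+1}=F_\xi$. By induction, $F_\xi\cap\cO_\xi$ is a base of $F_\xi$.

4) Let $F=F_{2^\lambda}$ and $D=\{U\cap X:U\in F\}$.
\end{definition}

\begin{claim}\label{proj}
1) If $\xi$ is active, then the filters $F_\xi+Y^\xi_{i,j}$ increase as $i$
increases in $I_1$ and $j$ decreases in $I_2$, and their union is $F_{\xi+1}$.

2) If $1\le\zeta\le\xi\le2^\lambda$ and $U\in F_\xi$, then
$\pi_\zeta(U)\in F_\zeta$.
\end{claim}

\begin{proof}
1) Let $i\le i'$ in $I_1$ and $j'\le j$ in $I_2$. By \eqref{trans},
\[
C^\xi_{i,i'}\cap Y^\xi_{i',j'}\cap C^\xi_{j',j}\subseteq Y^\xi_{i,j},
\]
so $Y^\xi_{i,j}\in F_\xi+Y^\xi_{i',j'}$. Thus the union is directed, hence is
a filter, hence is $F_{\xi+1}$.

2) Use induction on $\xi\ge\zeta$. Only the step from an active $\xi$ to
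$\xi+1$ needs proof. As $\pi_\zeta=\pi_\zeta\circ\pi_\xi$, it suffices to show
that $\pi_\xi(U)\in F_\xi$ for $U\in F_{\xi+1}$. By (1),
$U\supseteq W\cap Y^\xi_{i,j}$ for some $i,j$ and $W\in F_\xi\cap\cO_\xi$.
Given $x\in W\cap C^\xi_{i,j}$, changing $x(\xi)$ to $i$ gives a point of
$W\cap Y^\xi_{i,j}$. So $\pi_\xi(U)\supseteq W\cap C^\xi_{i,j}\in F_\xi$.
\end{proof}

\begin{claim}\label{fill}
1) $D$ is a regular filter on $X$.

2) Let $P$ be a partial order, $(\kappa_1,\kappa_2)$ admissible and
$I=I(\kappa_1,\kappa_2)$. Let $f_i\colon X\to P$, for $i\in I$, satisfy
$f_i\le_Df_j$ whenever $i\le_Ij$. Then some $h\colon X\to P$ satisfies
$f_i\le_Dh\le_Df_j$ for all $i\in I_1$, $j\in I_2$, and
$h(x)\in\{f_\gamma(x):\gamma\in I_1\}$ for all $x\in X$.
\end{claim}

\begin{proof}
1) Since $\pi_1(\emptyset)=\emptyset\notin F_1$, the filter $F$ is proper by
\ref{proj}(2). So each member of $F$ includes a nonempty open set, and hence
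meets $X$. The sets $N_{\{i\}}\cap X$, for $i\in L$, witness regularity.

2) Define a task by letting $i\le_xj$ iff $f_i(x)\le f_j(x)$. For $i\le_Ij$
choose $U_{i,j}\in F$ with $U_{i,j}\cap X=\{x\in X:i\le_xj\}$. As
$\cf(2^\lambda)>\lambda$, this task is assigned to some $\xi$ such that
$F_\xi$ contains all the $U_{i,j}$. Each $U_{i,j}$ includes a member of
$F_\xi\cap\cO_\xi$, and that member is included in $C^\xi_{i,j}$. So $\xi$ is
active.

Let $h(x)=f_{x(\xi)}(x)$ if $x(\xi)\in I_1$, and $h(x)=f_0(x)$ otherwise. For
$i\in I_1$ and $j\in I_2$ we have $f_i(x)\le h(x)\le f_j(x)$ on the set
$Y^\xi_{i,j}\cap X\in D$.
\end{proof}

\section{The pre-cuts which survive}\label{s2}

In this section fix $(\theta_1,\theta_2)\in\Theta$ and a convex copy
$J_1+J_2$ of $I(\theta_1,\theta_2)$ in $L$. For $s\in J_1$ and $t\in J_2$ let
\[
R_{s,t}=\{x\in\Omega:t\prec_xs\}\in\cO_1,
\]
the set of points at which $s$ and $t$ appear in the wrong order.

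\begin{definition}
A \emph{$\xi$-separation} consists of sets $S\subseteq J_1$ of size
$\theta_1$ and $T\subseteq J_2$ of size $\theta_2$, and of sets
$U_s,V_t\in F_\xi$ for $s\in S$, $t\in T$, such that for each $t\in T$,
\[
U_s\cap V_t\cap R_{s,t}=\emptyset
\quad\text{for all but fewer than $\theta_1$ many }s\in S.
\]
\end{definition}

\begin{mc}\label{nosep}
There is no $\xi$-separation for $1\le\xi\le2^\lambda$.
\end{mc}

\begin{proof}
Otherwise let $\xi$ be least such that there is one. Every $\xi$-separation
then has the following property.
\begin{enumerate}
\item[$(*)$] If $1\le\zeta<\xi$ and $Y\in F_\xi$, then $U_s\in F_\zeta+Y$ for
fewer than $\theta_1$ many $s$, and $V_t\in F_\zeta+Y$ for fewer than
$\theta_2$ many $t$.
\end{enumerate}

[Why? Suppose that for $\theta_1$ many $s$ we have $U_s\supseteq W_s\cap Y$
with $W_s\in F_\zeta\cap\cO_\zeta$. Discard the other $s$. Whenever
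$U_s\cap V_t\cap R_{s,t}=\emptyset$, the set $V_t\cap Y$ is disjoint from
$W_s\cap R_{s,t}\in\cO_\zeta$, so by \eqref{miss},
\[
W_s\cap\pi_\zeta(V_t\cap Y)\cap R_{s,t}=\emptyset .
\]
By \ref{proj}(2), the sets $W_s$ and $\pi_\zeta(V_t\cap Y)$ form a
$\zeta$-separation, against the choice of $\xi$. This argument treats each
pair $(s,t)$ on its own, so it also applies with the two sides exchanged.]

Now fix a $\xi$-separation.

\case{1} $\xi=1$.

Choose finite $u_s,v_t\subseteq L$ with $s\in u_s$, $t\in v_t$,
$N_{u_s}\subseteq U_s$ and $N_{v_t}\subseteq V_t$. Shrinking $S$, we may
assume that the $u_s$ form a $\Delta$-system with root $r$. Pick $t\in T$
below all members of $r\cap J_2$. All but finitely many $s\in S$ satisfy
$u_s\cap v_t\subseteq r$. Pick such an $s$ which is above all members of
$r\cap J_1$ and has $U_s\cap V_t\cap R_{s,t}=\emptyset$.

The interval $[s,t]$ of $L$ misses $r$, so $u_s\cap[s,t]$ and $v_t\cap[s,t]$
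are disjoint. List $u_s\cup v_t$ in increasing order. Then rearrange the
block lying in $[s,t]$, putting first $v_t\cap[s,t]$ and then $u_s\cap[s,t]$,
each in increasing order. The new ordering agrees with $<_L$ on $u_s$ and on
$v_t$, and puts $t$ before $s$. Any $x$ for which $\prec_x$ is this ordering
belongs to $U_s\cap V_t\cap R_{s,t}$, a contradiction.

\case{2} $\xi=\zeta+1>1$.

By the minimality of $\xi$, the stage $\zeta$ is active. Its pair
$(\kappa_1,\kappa_2)$ is admissible, so
$\theta_\ell\notin\{\kappa_1,\kappa_2\}$ for some $\ell\in\{1,2\}$. Consider
the sets $U_s$ if $\ell=1$, and the sets $V_t$ if $\ell=2$. By \ref{proj}(1),
each of them lies in $F_\zeta+Y^\zeta_{i,j}$ for some $(i,j)$, and remains
there when $i$ increases and $j$ decreases. Applying \ref{facts}(1) first to
$i$ and then to $j$, we find a single $(i,j)$ which serves for $\theta_\ell$
many indices. This contradicts $(*)$.

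\case{3} $\xi$ is a limit and $\cf(\xi)\ne\theta_1$.

By \ref{facts}(1) there is $\zeta<\xi$ such that $U_s\in F_\zeta$ for
$\theta_1$ many $s$. This contradicts $(*)$ with $Y=\Omega$.

\case{4} $\xi$ is a limit and $\cf(\xi)=\theta_1$.

Identify $S$ with its order type $\theta_1$. Let
$\langle\xi_s:s<\theta_1\rangle$ be increasing, continuous and cofinal in
$\xi$, with $\xi_0=1$. Put $U'_s=\pi_{\xi_s}(U_s)$, which is in $F_{\xi_s}$ by
\ref{proj}(2). Shrinking the $V_t$, we may assume that each belongs to
$\cO_\zeta$ for some $\zeta<\xi$. So for each $t$ we have
$V_t\cap R_{s,t}\in\cO_{\xi_s}$ for all large enough $s$. By \eqref{miss}, the
sets $U'_s,V_t$ again form a $\xi$-separation.

For limit $s$ we have $U'_s\in F_{\xi_s}=\bigcup_{s'<s}F_{\xi_{s'}}$. By
Fodor's lemma, a single $F_{\xi_{s'}}$ contains $U'_s$ for $\theta_1$ many
$s$. This contradicts $(*)$ for the new separation, with $Y=\Omega$.
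\end{proof}

\section{The counterexample}\label{s3}

\begin{theorem}\label{general}
For $\Theta$ as in \ref{conv}, the regular filter $D$ of \ref{rec} satisfies:
\begin{enumerate}
\item[(a)] if $M$ is an infinite linear order and
$(\theta_1,\theta_2)\in\Theta$, then $M^X/D$ has a
$(\theta_1,\theta_2)$-pre-cut and a $(\theta_2,\theta_1)$-pre-cut;
\item[(b)] if $P$ is a partial order and $(\kappa_1,\kappa_2)$ is admissible,
then $P^X/D$ has no $(\kappa_1,\kappa_2)$-pre-cut;
\item[(c)] if $P$ is a partial order, $\kappa\le\lambda$ is regular and
$(\kappa,\kappa)\notin\Theta$, then every increasing sequence of length
$\kappa$ in $P^X/D$ has an upper bound.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Each $\prec_x$ is finite, so there are $f_i\colon X\to M$ for $i\in L$
such that $i\prec_xj$ implies $f_i(x)<f_j(x)$. If $i<_Lj$ then $f_i<_Df_j$, as
witnessed by $N_{\{i,j\}}$. Let $J_1,J_2$ be as in \S\ref{s2}, and suppose that
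some $h$ satisfies $f_s\le_Dh\le_Df_t$ for all $s\in J_1$, $t\in J_2$.

Choose open $U_s,V_t\in F$ such that $f_s\le h$ on $U_s\cap X$ and $h\le f_t$
on $V_t\cap X$. On $R_{s,t}\cap X$ we have $f_t<f_s$. So the open set
$U_s\cap V_t\cap R_{s,t}$ misses the dense set $X$, and is therefore empty.
This gives a $2^\lambda$-separation, contradicting \ref{nosep}. Hence
$(\{f_s/D:s\in J_1\},\{f_t/D:t\in J_2\})$ is a $(\theta_1,\theta_2)$-pre-cut.
For a $(\theta_2,\theta_1)$-pre-cut, apply this to the reverse of $M$.

(b) Given such a pre-cut $(C_1,C_2)$, apply \ref{fill}(2) to an increasing
cofinal sequence in $C_1$ and a decreasing coinitial sequence in $C_2$. We
get an element between $C_1$ and $C_2$, a contradiction.

(c) The pair $(\kappa,\kappa)$ is admissible. Add a top element $\infty$ to
$P$. Let the $f_i$, for $i\in I_1$, be $P$-valued representatives of the
sequence, and let $f_j$ be constantly $\infty$ for $j\in I_2$. The function
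$h$ from \ref{fill}(2) takes its values in $P$ and is an upper bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Identify $X$ with $\lambda$, and let $\Theta$ consist of the single pair
$(\max\{\theta_1,\theta_2\},\min\{\theta_1,\theta_2\})$. Clause (a) follows
from \ref{general}(a),(b). If $\theta_1\ne\theta_2$, then \ref{general}(c)
applies to $P={}^{\omega>}2$ and every regular $\kappa\le\lambda$. Passing to
cofinal subsequences gives clause (b).
\end{proof}

We also recover the consequences drawn in \cite[4.13]{Sh21}, including the
failure of uniqueness of the dual cofinality.

\begin{conclusion}
For $\lambda\ge\aleph_1$ there is a regular filter $D$ on $\lambda$ such that:
\begin{enumerate}
\item[(A)] $\bbQ^\lambda/D$ has an $(\aleph_1,\aleph_0)$-pre-cut, and no
$(\kappa,\kappa)$-pre-cut for regular $\kappa\le\lambda$;
\item[(B)]
$\gt\big(({}^{\omega>}\omega,\triangleleft)^\lambda/D\big)\ge\lambda^+$;
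\item[(C)] if $\lambda\ge\aleph_2$, then $\bbQ^\lambda/D$ also has an
$(\aleph_1,\aleph_2)$-pre-cut.
\end{enumerate}
\end{conclusion}

\begin{proof}
Use \ref{general} with $\Theta=\{(\aleph_1,\aleph_0)\}$, adding the pair
$(\aleph_1,\aleph_2)$ if $\lambda\ge\aleph_2$.
\end{proof}

Finally we justify the proviso in \ref{main}(b); nothing above depends on
this. The argument is the one given for ultrafilters in
\cite[Lemma 2.2]{MS16}, carried out pointwise.

\begin{observation}\label{sym}
Let $E$ be any filter on $\lambda$ such that
$\gt\big(({}^{\omega>}2,\triangleleft)^\lambda/E\big)\ge\lambda^+$. Then
$\bbQ^\lambda/E$ has no $(\theta,\theta)$-pre-cut for regular
$\theta\le\lambda$.
\end{observation}

\begin{proof}
Let $\mathcal T$ be the tree of finite $\subseteq$-decreasing sequences of
nonempty intervals $[a,b]$ of $\bbQ$. Enumerate these intervals and code the
$n$-th by the word $0^n1$. This embeds $\mathcal T$ in ${}^{\omega>}2$, and
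every binary word has a longest initial segment in the image. Hence every
$\triangleleft_E$-increasing sequence of length $\le\lambda$ in
$\mathcal T^\lambda$ has a $\trianglelefteq_E$-upper bound: take a bound with
values in ${}^{\omega>}2$ and cut it back pointwise.

Suppose $f_\beta\le_Ef_\alpha\le_Eg_\alpha\le_Eg_\beta$ for
$\beta\le\alpha<\theta$. We may assume $f_\alpha\le g_\alpha$ everywhere. Let
$K_\alpha(x)=[f_\alpha(x),g_\alpha(x)]$. We choose a
$\triangleleft_E$-increasing sequence of $\eta_\alpha\in\mathcal T^\lambda$,
for $\alpha<\theta$, such that $\eta_\alpha(x)$ ends in $K_\alpha(x)$.

At stage $\alpha$ let $\nu$ bound the earlier terms. Let $\eta_\alpha(x)$ be
the longest initial segment of $\nu(x)$ all of whose terms include
$K_\alpha(x)$, followed by $K_\alpha(x)$. For $\beta<\alpha$ we have
$\eta_\beta(x)\triangleleft\eta_\alpha(x)$ whenever
$\eta_\beta(x)\trianglelefteq\nu(x)$ and $K_\alpha(x)\subseteq K_\beta(x)$,
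and this holds on a set in $E$.

At the end let $\nu$ bound all the $\eta_\alpha$, and choose $h(x)\in\bbQ$
lying in all terms of $\nu(x)$. Then $f_\alpha\le_Eh\le_Eg_\alpha$ for every
$\alpha<\theta$.
\end{proof}

\begin{thebibliography}{MS16}

\bibitem[EK65]{EK65}
R.~Engelking and M.~Kar{\l}owicz, \emph{Some theorems of set theory and their
topological consequences}, Fund. Math. \textbf{57} (1965), 275--285.

\bibitem[Je03]{Je03}
T.~Jech, \emph{Set theory}, third millennium edition, Springer, Berlin, 2003.

\bibitem[Ku72]{Ku72}
K.~Kunen, \emph{Ultrafilters and independent sets}, Trans. Amer. Math. Soc.
\textbf{172} (1972), 299--306.

\bibitem[MS13]{MS13}
M.~Malliaris and S.~Shelah, \emph{A dividing line within simple unstable
theories}, Adv. Math. \textbf{249} (2013), 250--288; arXiv:1208.2140.

\bibitem[MS16]{MS16}
M.~Malliaris and S.~Shelah, \emph{Cofinality spectrum theorems in model
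theory, set theory, and general topology}, J. Amer. Math. Soc. \textbf{29}
(2016), 237--297; arXiv:1208.5424.

\bibitem[Sh21]{Sh21}
S.~Shelah, \emph{Atomic saturation of reduced powers}, Math. Log. Q.
\textbf{67} (2021), 18--42; arXiv:1601.04824. Numbering follows the version
of June 2023.

\end{thebibliography}

\end{document}
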